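\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{{\vec n}}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title{Strong Asymptotics in Angelesco Systems:\\ All Multi-Indices and the Exact Szeg\H{o} Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_1,\dots,\mu_d$ be measures on disjoint real intervals that are positive or have continuous arguments. Under a condition of Szeg\H{o} type we prove strong asymptotics of the type~II multiple orthogonal polynomials uniformly as $n_1+\dots+n_d\to\infty$, with no restriction on the individual $n_i$. Among Szeg\H{o} measures, this condition is also necessary for strong limits to exist in all directions. For analytic densities the error is $\mathcal O((n_1+\dots+n_d)^{-1/3})$, and this bound is sharp. Ratio asymptotics and limits of the recurrence coefficients are obtained assuming only that the densities are non-zero almost everywhere.
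\end{abstract}

\section{Main results}

\subsection{Multiple orthogonal polynomials}

Let $d\ge2$ and let $\Delta_i=[\alpha_i,\beta_i]$, $1\le i\le d$, be non-degenerate intervals with $\beta_i<\alpha_{i+1}$. Throughout the paper,
\begin{equation}\label{mus}
\dd\mu_i=e^{\ic\theta_i}\dd\mu_i^+,\qquad \supp\mu_i=\Delta_i,\qquad \mu_i'\neq0\ \text{a.e. on }\Delta_i,
\end{equation}
where $\mu_i^+$ is a finite positive measure, $\theta_i$ is a continuous real function, and $\mu_i'$ is the density of the absolutely continuous part of $\mu_i$. Singular parts are allowed. We set $\log\mu_i':=\log|\mu_i'|+\ic\theta_i$.

For $\n\in\mathbb Z_{\ge0}^d$, the type~II polynomial $P_\n$ is the monic polynomial of least degree such that
\begin{equation}\label{typeII}
\int P_\n(x)x^l\,\dd\mu_i(x)=0,\qquad 0\le l<n_i,\quad 1\le i\le d .
\end{equation}
The index is \emph{normal} if $\deg P_\n=|\n|:=n_1+\dots+n_d$. Put $h_{\n,i}:=\int P_\n x^{n_i}\dd\mu_i$. When $\n$ and its neighbors are normal, one has $xP_\n=P_{\n+\vec e_i}+b_{\n,i}P_\n+\sum_ja_{\n,j}P_{\n-\vec e_j}$, see \cite{VA}. Here $a_{\n,i}=0$ if $n_i=0$, and
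\begin{equation}\label{ab}
a_{\n,i}=\frac{h_{\n,i}}{h_{\n-\vec e_i,i}},\qquad b_{\n,i}=\lim_{z\to\infty}\Bigl(z-\frac{P_{\n+\vec e_i}(z)}{P_\n(z)}\Bigr).
\end{equation}

\subsection{Angelesco systems}

Let $\Sigma:=\{c\in[0,1]^d:\sum c_i=1\}$ and $c(\n):=\n/|\n|$. A \emph{ray sequence} is a sequence of indices with $|\n|\to\infty$ and $c(\n)\to c\in\Sigma$. It is \emph{marginal} if some $c_i=0$.

For positive measures, all indices are normal and $P_\n$ has $n_i$ zeros on $\Delta_i$ \cite{Ang}. The limiting zero distribution was found by Gonchar and Rakhmanov \cite{GR}. Strong asymptotics was obtained in \cite{Ap} on the diagonal for Szeg\H{o} weights, in \cite{Y16} along non-marginal rays for analytic weights with Fisher--Hartwig singularities, and in \cite{ADY21} along all rays with $\min\{n_1,n_2\}\to\infty$ for two positive analytic weights.

Three recent works are closest to this one. Yattselev \cite[Theorem~1.1]{Y25} treated two complex analytic weights and proved formulae that are uniform in $\n$, with error $\mathcal O(\min\{n_1,n_2\}^{-1/3})$. Aptekarev, Denisov, and Yattselev \cite{ADY24} treated any number of positive ``uniformly Szeg\H{o}'' measures, along non-marginal rays only. Denisov and Yattselev \cite{DY} studied the underlying scalar problem, including equilibrium supports that collapse to a point, for which they introduced a class of ``strongly Szeg\H{o}'' measures. They announced an application to Angelesco systems.

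Here we remove from the theorem of \cite{Y25} the analyticity, the restriction $d=2$, and the requirement $\min_in_i\to\infty$. We also determine the exact condition on the measures and, for analytic weights, the exact uniform rate.

\subsection{Equilibrium measures and Riemann surfaces}

Let $V^\omega(z):=-\int\log|z-x|\dd\omega(x)$. For $c\in\Sigma$ there are unique positive measures $\omega_{c,i}$ on $\Delta_i$, of mass $c_i$, such that
\begin{equation}\label{vec}
W_{c,i}:=2V^{\omega_{c,i}}+\sum_{j\ne i}V^{\omega_{c,j}}=\ell_{c,i}:=\min_{\Delta_i}W_{c,i}\quad\text{on }\supp\omega_{c,i},
\end{equation}
see \cite{GR}. Let $\Delta_{c,i}\subseteq\Delta_i$ be the set where this minimum is attained. It is the interval $\supp\omega_{c,i}$ if $c_i>0$, and a single point if $c_i=0$ (Section~\ref{sec:eq}). A subscript $\n$ in place of $c$ means that $c=c(\n)$.

For each $i$ with $c_i>0$, glue a sheet numbered $i$ to a sheet numbered $0$, crosswise along $\Delta_{c,i}$. The resulting surface $\mathfrak S_c$ has genus zero. Let $\chi_c$ be its conformal map onto $\overline\C$ with the following expansions at infinity, which also define $A_{c,i}$ and $B_{c,i}$:
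\[
\chi_c^{(0)}(z)=z+\mathcal O(z^{-1}),\qquad \chi_c^{(i)}(z)=B_{c,i}+A_{c,i}z^{-1}+\mathcal O(z^{-2}).
\]
If $c_i=0$, we let $A_{c,i}:=0$ and let $B_{c,i}$ be the value of $\chi_c^{(0)}$ at the point $\Delta_{c,i}$.

\subsection{Main asymptotic terms}

For $I=[a,b]$ let $w_I(z):=\sqrt{(z-a)(z-b)}\sim z$, and let $\dd\omega_I:=\dd x/(\pi|w_I|)$ be the arcsine distribution. Let $\phi_I$ map $\overline\C\setminus I$ onto the unit disk, with inverse $x_I(\zeta):=\frac{a+b}2+\frac{b-a}4(\zeta+\zeta^{-1})$. With $m$ the normalized arclength on the unit circle $\T$, set
\[
(\K_I\psi)(z):=\frac12\int\Bigl(\frac{w_I(z)}{z-x}-1\Bigr)\psi(x)\,\dd\omega_I(x)=\sum_{k\ge1}\phi_I^k(z)\int_\T\psi(x_I(\zeta))\zeta^{-k}\dd m(\zeta).
\]
This function vanishes at infinity, and $(\K_I\psi)_++(\K_I\psi)_-=\psi-\int\psi\,\dd\omega_I$ a.e.\ on $I$. If $I$ is a point, then $\omega_I$ is the unit mass at it and $\K_I:=0$.

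We call $\mu_i$ a \emph{Szeg\H{o} measure} if $\log|\mu_i'|\in L^1(\omega_{\Delta_i})$. For $I=[a,b]\subseteq\Delta_i$ put
\[
J_i^+(I):=\frac1\pi\int_a^b\log|\mu_i'(x)|\sqrt{\frac{x-a}{b-x}}\,\dd x,\qquad J_i^-(I):=\frac1\pi\int_a^b\log|\mu_i'(x)|\sqrt{\frac{b-x}{x-a}}\,\dd x,
\]
with the value $0$ when $a=b$. Our condition is the following.
\begin{itemize}
\item[(U)] Each $\mu_i$ is a Szeg\H{o} measure, and the functions $b\mapsto J_i^+([\alpha_i,b])$, $i<d$, and $a\mapsto J_i^-([a,\beta_i])$, $i>1$, are finite and continuous on $\Delta_i$.
\end{itemize}
It is modeled on the fractional integral description of uniformly Szeg\H{o} measures in \cite[Proposition~3.3]{ADY24}. By H\"older's inequality, (U) holds if $\log|\mu_i'|\in L^p(\Delta_i)$ for some $p>2$ and all $i$.

Assume (U) and let $v_{c,i}:=\pi|w_{\Delta_{c,i}}|\mu_i'$. By Lemmas~\ref{lem:U} and~\ref{lem:lin}, the linear system
\begin{equation}\label{szego}
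s_{c,i}=\K_{\Delta_{c,i}}\Bigl(\log v_{c,i}-\sum_{j\ne i}s_{c,j}\Bigr),\qquad 1\le i\le d,
\end{equation}
has a unique solution, where $s_{c,i}=0$ if $c_i=0$. For $c_i>0$, the Szeg\H{o} functions $S_{c,i}:=e^{s_{c,i}}$ satisfy $\gamma_{c,i}S_{c,i+}S_{c,i-}\prod_{j\ne i}S_{c,j}=v_{c,i}$ a.e.\ on $\Delta_{c,i}$ with
\[
\gamma_{c,i}:=\exp\int\Bigl(\log v_{c,i}-\sum_{j\ne i}s_{c,j}\Bigr)\dd\omega_{\Delta_{c,i}} .
\]
Finally, set
\[
g_{\n,i}(z):=\exp\Bigl(|\n|\int\log(z-x)\,\dd\omega_{\n,i}(x)\Bigr),\qquad \mathcal P_{\n,i}:=g_{\n,i}/S_{\n,i}.
\]
For two analytic weights, $\mathcal P_{\n,i}$ is the main term of \cite[Theorem~1.1]{Y25}.

\subsection{Main results}

\begin{Theorem}\label{thm:1}
Assume \eqref{mus} and fix a small $\delta>0$. For all sufficiently large $|\n|$, the index $\n$ is normal and $P_\n=P_{\n,1}\cdots P_{\n,d}$, where $P_{\n,i}$ is monic of degree $n_i$ and has its zeros within distance $\delta$ of $\Delta_{\n,i}$. If {\rm(U)} holds, then
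\begin{equation}\label{main}
P_{\n,i}(z)=(1+o(1))\mathcal P_{\n,i}(z)\qquad\text{as }|\n|\to\infty,
\end{equation}
uniformly in $\n$ and in $z\in\overline\C$ with $\dist(z,\Delta_{\n,i})\ge\delta$. Moreover, uniformly for $n_i\ge\delta|\n|$,
\begin{gather}
\int_{\Delta_{\n,i}}\bigl|P_{\n,i}-\mathcal P_{\n,i+}-\mathcal P_{\n,i-}\bigr|^2\frac{|\mu_i'|\,\dd x}{|g_{\n,i}|^2}=o(1),\label{mainL2}\\
h_{\n,i}=(-1)^{n_{i+1}+\dots+n_d}(2+o(1))\gamma_{\n,i}e^{-|\n|\ell_{\n,i}}.\label{mainh}
\end{gather}
\end{Theorem}

Some of the $n_i$ may stay bounded in \eqref{main}. The next theorem shows that (U) is exactly the right hypothesis.

\begin{Theorem}\label{thm:2}
Let the measures in \eqref{mus} be Szeg\H{o} measures. The functions $P_{\n,i}/g_{\n,i}$, $1\le i\le d$, converge locally uniformly in $\overline\C\setminus\Delta_i$ along every ray sequence if and only if {\rm(U)} holds. In that case the limits are $1/S_{c,i}$.
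\end{Theorem}

\begin{Remark}
Thus the classical Szeg\H{o} condition does not suffice. For example, (U) fails for the smooth Szeg\H{o} weight $\mu_1'(x)=\exp(-|x-x_0|^{-1/2})$, $x_0\in(\alpha_1,\beta_1)$. On the other hand, for a positive $\mu_i$, Szeg\H{o}'s theorem shows that the classical condition is necessary for $h_{\n,i}e^{|\n|\ell_{\n,i}}$ to have a non-zero limit along $\n=n\vec e_i$. Hence, for positive measures satisfying \eqref{mus}, condition (U) is equivalent to the existence along all rays of non-zero limits of the normalized polynomials and, when $c_i>0$, of $|h_{\n,i}|e^{|\n|\ell_{\n,i}}$.
\end{Remark}

\begin{Theorem}\label{thm:3}
Let $\dd\mu_i=\rho_i\,\dd x$, where each $\rho_i$ is holomorphic and non-vanishing in a neighborhood of $\Delta_i$. Then the error in \eqref{main} is $\mathcal O(|\n|^{-1/3})$, uniformly in $\n$. There is a system of two Lebesgue measures for which it is not $o(|\n|^{-1/3})$.
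\end{Theorem}

\begin{Remark}
For two analytic weights, \cite{Y25} also gives the error $\mathcal O(\min\{n_1,n_2\}^{-1})$ away from two critical directions, pointwise formulae on the intervals, and asymptotics of type~I polynomials. We do not extend these statements.
\end{Remark}

Our last result is an analog of Rakhmanov's theorem \cite{Ra}. It requires no Szeg\H{o} condition. For two analytic weights and $\min\{n_1,n_2\}\to\infty$, the limits of the recurrence coefficients were found in \cite{ADY21} and, with uniform error bounds, in \cite[Theorem~1.10]{Y25}.

\begin{Theorem}\label{thm:4}
Assume only \eqref{mus}. Then, as $|\n|\to\infty$,
\[
a_{\n,i}=A_{\n,i}+o(1),\qquad b_{\n,i}=B_{\n,i}+o(1),\qquad \frac{P_{\n+\vec e_i}(z)}{P_\n(z)}=\chi_\n^{(0)}(z)-B_{\n,i}+o(1),
\]
uniformly in $\n$ and in $z$ at distance at least $\delta>0$ from $\bigcup_j\Delta_{\n,j}$.
\end{Theorem}

As in \cite{Ap,ADY24}, we regard each $P_{\n,i}$ as an orthogonal polynomial with a varying weight and solve a fixed point problem. The scalar theory is built on one family of model polynomials, which replaces Totik's discretization of potentials \cite{To}. We pair these polynomials with the orthogonal ones in the manner of Widom \cite{Wi}. Section~\ref{ss:rakh} adapts the Bernstein--Szeg\H{o} approximation proofs of Rakhmanov's theorem \cite{Ra,Ne}, and Section~\ref{ss:rel} adapts the Toeplitz matrix method of Magnus \cite{Ma}. Ratio limits are identified through a boundary value problem, as was done for Nikishin systems in \cite{ALR}. We use standard facts on Hardy spaces \cite{Ga} without further reference.

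\section{Equilibrium measures}\label{sec:eq}

\subsection{Convex external fields}

Fix an interval $\Delta=[\alpha,\beta]$ and a compact set $\Delta'\subset\R\setminus\Delta$. Constants in $\lesssim$ and $\asymp$ may depend on them. A \emph{pair} $(n,\sigma)$ consists of a number $n\ge0$ and a positive measure $\sigma$ on $\Delta'$ of mass $|\sigma|$, with $N:=n+|\sigma|>0$. There is a unique positive measure $\omega$ of mass $n$ on $\Delta$ such that
\[
\kappa:=2V^\omega+V^\sigma-\ell,\qquad \ell:=\min_\Delta(2V^\omega+V^\sigma),
\]
vanishes on $\supp\omega$. The field $V^\sigma$ is convex on $\Delta$, and strictly so if $\sigma\ne0$. Hence, for $n>0$, $I:=\supp\omega$ is an interval $[a,b]$ \cite[Theorem~IV.1.10]{SaT}. For $n=0$ we let $I$ be the unique zero of $\kappa$ in $\Delta$. We write $w=w_I$, $\phi=\phi_I$, and $\varrho(x):=\dist(x,\{a,b\})/|I|$.

\begin{Lemma}\label{lem:eq}
Let $n>0$. Then $\dd\omega=nu\,\dd\omega_I$, where $u$ is holomorphic off $\Delta'$ and concave on $\Delta$, and:
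\begin{itemize}
\item[\rm(a)] $\varrho(x)\lesssim u(x)\lesssim1$ and $|u'(x+\ic y)|\lesssim1/|I|$ for $x\in I$, $|y|\le|I|$;
\item[\rm(b)] $n/N\lesssim|I|\lesssim(n/N)^{1/2}$;
\item[\rm(c)] on $\Delta\setminus I$ one has $\kappa'=-2nu/w$ and $\kappa\gtrsim n\min\{\varrho,\varrho^{3/2}\}+N\dist(\cdot,I)^3$;
\item[\rm(d)] $u(b)=0$ if $b<\beta$, and $u(a)=0$ if $a>\alpha$.
\end{itemize}
If $\Delta'$ lies to the right of $\Delta$, then $a=\alpha$, also when $n=0$.
\end{Lemma}

\begin{proof}
The measure $\omega$ equals $(n+|\sigma|/2)\omega_I$ minus half the balayage of $\sigma$ onto $I$. The balayage of a unit mass at $t$ is $w(t)(t-x)^{-1}\dd\omega_I(x)$. Therefore
\[
nu(z)=n+\frac12\int\Bigl(1-\frac{w(t)}{t-z}\Bigr)\dd\sigma(t),\qquad -nu''(z)=\int\frac{w(t)\,\dd\sigma(t)}{(t-z)^3},
\]
and partial fractions give $\kappa'=-2nu/w$ off $I$. Since $\kappa\ge0$ on $\Delta$ and $u\ge0$ on $I$, (d) follows.

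On $\Delta$ we have $-nu''\asymp|\sigma|$. Concavity gives $u\ge\varrho\max_Iu$ on $I$. As $\int u\,\dd\omega_I=1$, we get $1\le\max_Iu\lesssim1$. This forces $|\sigma||I|^2\lesssim n$, which yields the upper bound in (b). It also gives $|u''(x+\ic y)|\le|u''(x)|\lesssim|I|^{-2}$. Since $|u'|\lesssim1/|I|$ somewhere on $I$, (a) follows. If $I\ne\Delta$, then (d) and the bound $n|u'|\lesssim|\sigma|$ on $I$ give $n\lesssim|\sigma||I|$, which completes (b).

If $b<\beta$, then $u(b)=0$ and $u'(b)\le-1/|I|$. Thus $-nu(x)\gtrsim n\varrho(x)+|\sigma|(x-b)^2$ for $x\in(b,\beta]$, and integration of $\kappa'$ gives (c). The case $x<a$ is symmetric. Finally, if $\Delta'$ lies to the right of $\Delta$, then $u$ is non-increasing, so $u(a)\ge1$ and $a=\alpha$. For $n=0$ use that $V^\sigma$ increases on $\Delta$.
\end{proof}

\begin{Lemma}\label{lem:cont}
Suppose that $n/N\to n_*$ and $\sigma/N\to\sigma_*$ weak$^*$. Let $\omega_*$ and $I_*$ correspond to $(n_*,\sigma_*)$. Then $\omega/N\to\omega_*$ and $I\to I_*$. Consequently, $\omega_{c,i}$ and $\Delta_{c,i}$ depend continuously on $c\in\Sigma$.
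\end{Lemma}

\begin{proof}
Pass to a subsequence along which $\omega/N\to\omega'$ and $I\to I'$. By Lemma~\ref{lem:eq}, $\omega/N\lesssim|I|\omega_I$. So the densities of $\omega/N$ are bounded in $L^{3/2}$, and their potentials converge uniformly on $\Delta$. Hence $2V^{\omega'}+V^{\sigma_*}$ attains its minimum over $\Delta$ at each point of $I'\supseteq\supp\omega'$. Thus $\omega'=\omega_*$, and $I'=I_*$ by Lemma~\ref{lem:eq}(c). It follows that limit points of vector equilibrium measures satisfy \eqref{vec}, and uniqueness gives the last claim.
\end{proof}

\subsection{Condition (U)}

Set $J_i(I):=J_i^+(I)+J_i^-(I)$. For a non-degenerate $I$ this equals $|I|\int\log|\mu_i'|\dd\omega_I$. Since $\log^+|\mu_i'|\in L^3$, its contribution to $J_i^\pm(I)$ is always continuous in $I$.

\begin{Lemma}\label{lem:U}
Under {\rm(U)}, each $J_i(\Delta_{c,i})$ is finite and continuous on $\Sigma$.
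\end{Lemma}

\begin{proof}
Let $i<d$. The contribution of $\log^-|\mu_i'|$ to $J_i^+([a,b])$ has its integrand dominated by the one for $[\alpha_i,b]$. When $b$ converges, these majorants converge a.e., and by (U) so do their integrals. By the generalized dominated convergence theorem, $J_i^+$ is finite and continuous on the set of all closed subintervals of $\Delta_i$, points included. The same holds for $J_i^-$ when $i>1$. The interval $\Delta_{c,1}$ always starts at $\alpha_1$, and $J_1^-([\alpha_1,b])$ is continuous in $b$ because $\mu_1$ is a Szeg\H{o} measure. The case of $J_d^+$ is symmetric. Now apply Lemma~\ref{lem:cont}.
\end{proof}

\section{Model polynomials}

From now on $n$ is an integer. Put $g(z):=\exp\int\log(z-x)\dd\omega(x)$, which is holomorphic in $\C\setminus I$ and behaves like $z^n$ at infinity. Let $\varepsilon(x):=(1+n^{2/3}\varrho(x))^{-1}$.

\begin{Lemma}\label{lem:model}
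Let $\tau\in\{0,1\}$ and $R>1$, and let $f$ be holomorphic with $|f|\le1$ in $|\zeta|<R$. Set $F:=(1-\phi^2)^{-\tau/2}f(\phi)$. For every pair with $n\ge1$ there is a polynomial $T(z)=f(0)z^n+\cdots$ such that
\[
\left.\begin{array}{ll}|T-(gF)_+-(gF)_-|&\text{on }(a,b)\\[2pt] |T-gF|&\text{on }\R\setminus I\end{array}\right\}\le C\varepsilon\,|g|\,|1-\phi^2|^{-\tau/2},
\]
where $C$ depends only on $R$, $\Delta$, and $\Delta'$.
\end{Lemma}

\begin{proof}
We use only concavity of $u$ and Lemma~\ref{lem:eq}(a), so we may rescale to $I=[-1,1]$. By linearity it suffices to treat functions with $|f-1|\le\eta'$ in $|\zeta|<R$, where $\eta'$ is a small constant. Let $\Omega:=\{x+\ic y:|y|<\eta(1-x^2)\}$, with halves $\Omega^\pm$ and counterclockwise boundary $\Gamma$. We take $\eta$ small; in particular $|\phi|\ge R^{-1/2}$ in $\Omega$. In $\Omega^\pm$ define
\[
\Phi(z):=2n\int_1^z\frac{u(t)\,\dd t}{w(t)},\qquad r:=e^{-\Phi}(\pm\ic\phi)^\tau\frac{f(1/\phi)}{f(\phi)} .
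\]
On $(-1,1)$ we have $\Phi_\pm(x)=\pm2\pi\ic\,\omega([x,1])$ and $r_\pm=(gF)_\mp/(gF)_\pm$. Hence $gF(1+r)$ is holomorphic in $\Omega$ and equals $(gF)_++(gF)_-$ on $(-1,1)$.

We estimate $r$ on the right half $\Gamma_1$ of $\Gamma$. The left half is symmetric, because $n$ is an integer and the base point of $\Phi$ can be moved to $-1$. For $t\in\Gamma_1$ write $x=\re t=1-s$, and set
\[
\xi(s):=n\sqrt s\,\frac{u(1-s)}{2-s}\gtrsim ns^{3/2},\qquad 0<s\le1 .
\]
By concavity, $\xi(s)/\sqrt s$ is non-decreasing. On the segment from $x$ to $t$ we have $u=u(x)(1+\mathcal O(\eta))$ and $w=w_\pm(x)(1+\mathcal O(\eta))$. Having fixed a small $\eta$, we obtain $\re\Phi(t)\asymp\xi(s)$. Monotonicity gives $|\Phi_\pm(x)|\lesssim\xi(s)$, so $|\Phi(t)|\lesssim\xi(s)$ as well. Also $f(1/\phi)/f(\phi)=1+\mathcal O(\eta'\sqrt s)$. Therefore
\[
|r(t)|\le(1+C\eta')e^{-\xi(s)/C},\qquad r(t)=(\pm\ic)^\tau+\mathcal O\bigl(\xi(s)+\sqrt s\bigr).
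\]
Use the second relation where $\xi$ is small and the first one elsewhere. This shows that $\re(1+r)\gtrsim1$ on $\Gamma_1$ if $\eta'$ is small enough.

Define $s_0$ by $\xi(s_0)=\min\{1,\xi(1)\}\asymp1$. Then $s_0\lesssim n^{-2/3}$. Moreover, $\xi(s)\lesssim\sqrt{s/s_0}$ for $s\le s_0$, and $\xi(s)\gtrsim\sqrt{s/s_0}$ for $s\ge s_0$. Hence the principal logarithm satisfies
\begin{equation}\label{logr}
|\log(1+r)|\lesssim e^{-\sqrt{s/s_0}/C},\qquad \log(1+r)=\log(1+(\pm\ic)^\tau)+\mathcal O\bigl(\sqrt{s/s_0}\bigr).
\end{equation}
Now put
\[
E(z):=-\frac1{2\pi\ic}\int_\Gamma\frac{\log(1+r(t))}{t-z}\dd t,\qquad T:=\begin{cases}gF(1+r)e^E&\text{in }\Omega,\\ gFe^E&\text{outside }\overline\Omega.\end{cases}
\]
By the Plemelj formulae, $T$ is holomorphic in $\C\setminus\{\pm1\}$. The density of $E$ is piecewise H\"older continuous. At each of $\pm1$ it jumps by $\tau\pi\ic/2$ in the direction of $\Gamma$. Thus $e^E=\mathcal O(|z\mp1|^{\tau/4})$ \cite[Section~8]{Gk}, and $T$ is bounded near $\pm1$. Since $E(\infty)=0$, $T$ is a polynomial of the stated form.

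Let $E_1$ be the contribution of $\Gamma_1$ to $E$. For real $x$ and $t\in\Gamma_1$ we have $|t-x|\gtrsim|t-1|+|x-1|$. So \eqref{logr} gives
\[
E_1(x)=\mathcal O\Bigl(\frac{s_0}{|x-1|}\Bigr),\qquad\text{and}\qquad E_1(x)=\frac\tau4\log\frac{|x-1|}{s_0}+\mathcal O(1)\quad\text{if }|x-1|\le s_0 .
\]
Together with the corresponding bounds at $-1$, this yields $|e^E-1|\lesssim\varepsilon$ on $\R$, as required.
\end{proof}

In particular, $|T|\lesssim|g|$ on $\R$ when $\tau=0$.

\section{Orthogonal polynomials with varying weights}\label{sec:var}

Let $\mu$ be a positive measure on $\Delta$ with $\mu'>0$ a.e. Consider a sequence of pairs such that $N\to\infty$ and $(n/N,\sigma/N)\to(n_*,\sigma_*)$. We suppress the index and mark the objects attached to $I_*$ by an asterisk. Set
\[
\dd\nu:=e^{\ell-V^\sigma}\dd\mu=|g|^{-2}e^{-\kappa}\dd\mu .
\]
Let $\|\cdot\|$ be the norm of $L^2(\nu)$, and let $p_k$ be the orthonormal polynomials, with $xp_k=\mathsf a_{k+1}p_{k+1}+\mathsf b_kp_k+\mathsf a_kp_{k-1}$. Let $P_k$ be their monic multiples. Lemma~\ref{lem:model} with $\tau=0$, $f=1$ gives
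\begin{equation}\label{norm}
\|P_n\|\le\|T\|\lesssim1\qquad(n\ge1).
\end{equation}
Replacing $n$ by $n+k$, with $k$ fixed, changes neither $I_*$ nor the polynomials $P_j$, and multiplies $\nu$ by a constant. We call this a \emph{shift}.

\subsection{Zeros}

\begin{Lemma}\label{lem:zeros}
Fix $k$ and a neighborhood $U$ of $I_*$. Then $\int_{\Delta\setminus U}|q|^2\dd\nu=o(1)\|q\|^2$ uniformly for $\deg q\le n+k$. The zeros of $P_{n+k}$ tend to $I_*$, and the zero counting measure of $P_n$, divided by $N$, tends to $\omega_*$.
\end{Lemma}

\begin{proof}
By a shift, assume that $k=0$ and $n\ge1$. On each subinterval of $\Delta$ the measure $\mu$ is regular. So the ratio of the supremum norm to the $L^2(\mu)$ norm grows subexponentially with the degree \cite[Theorems~3.2.3 and~4.1.1]{StT}. Apply this on short subintervals, and note that $V^\sigma$ has Lipschitz constant $\mathcal O(N)$. We get $|q/g|\le e^{o(N)}\|q\|$ on $I$, and hence everywhere by the maximum principle. Lemma~\ref{lem:eq}(c) now gives the first claim. The second follows because a zero $x_j$ of $P_n$ satisfies
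\begin{equation}\label{xj}
x_j=\int xq^2\dd\nu\Big/\int q^2\dd\nu,\qquad q=P_n/(x-x_j).
\end{equation}
By \eqref{norm}, $|P_n/g|\le e^{o(N)}$. Thus any limit point $\lambda$ of the normalized counting measures has $V^\lambda\ge V^{\omega_*}$ off $\Delta$. The difference is harmonic and vanishes at infinity, so $\lambda=\omega_*$.
\end{proof}

\subsection{Recurrence coefficients}\label{ss:rakh}

\begin{Proposition}\label{prop:rakh}
For fixed $k$, $\mathsf a_{n+k}\to|I_*|/4$ and $\mathsf b_{n+k}$ tends to the midpoint of $I_*$. If $|I_*|>0$, then $\int p_n^2\dd\nu^s\to0$, where $\nu^s$ is the singular part of $\nu$, and
\begin{equation}\label{toep}
\int fp_{n-k}p_{n-l}\,\dd\nu\to\int_\T f(x_*(\zeta))\zeta^{k-l}\dd m(\zeta),\qquad f\in C(\Delta).
\end{equation}
\end{Proposition}

\begin{proof}
If $I_*=\{x_0\}$, then $\|(x-x_0)p_{n+k}\|\to0$ by Lemma~\ref{lem:zeros}, and the claim follows. Otherwise $n\to\infty$, and we normalize so that $I_*=[-2,2]$.

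Let $F\ge0$ be continuous with compact support in $(-2,2)$, and let $\eta>0$. We first find, for large $N$, polynomials $q$ such that
\begin{equation}\label{approx}
\deg q<n,\qquad \bigl||q|e^{(\ell-V^\sigma)/2}-F\bigr|\le\eta\quad\text{on }\Delta .
\end{equation}
Let $T_0,T_1$ be given by Lemma~\ref{lem:model} with $\tau=0$ and $f=1,\zeta$ for the pair $(n-k,\sigma)$, whose equilibrium constant we call $\ell'$. The functions $t_j:=T_je^{(\ell'-V^\sigma)/2}$ are bounded on $\Delta$ by a constant independent of $k$. On $\supp F$ they equal $\Theta\zeta^j+\overline{\Theta\zeta^j}+o(1)$, where $\zeta=\phi_{*+}(x)$ and $|\Theta|=1$. So $|t_1-\bar\zeta t_0|\to|\zeta-\bar\zeta|$ there. Choose polynomials $q_1$ and $q_0$ that are uniformly close on $\Delta$ to $F/|\zeta-\bar\zeta|$ and $-\bar\zeta F/|\zeta-\bar\zeta|$. Take $k$ larger than their degrees. Then $q=e^{(\ell'-\ell)/2}(q_0T_0+q_1T_1)$ satisfies \eqref{approx}.

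Next, put $Y:=p_n^2-xp_np_{n-1}+p_{n-1}^2$ and $\mathsf w(x):=\sqrt{4-x^2}/(2\pi)$. In the Jacobi matrix of $\nu$, replace $\mathsf a_n$ by $\sqrt{\mathsf a_n}$, and set $\mathsf a_j=1$ for $j>n$ and $\mathsf b_j=0$ for $j\ge n$. The new orthogonality measure, normalized to have the mass of $\nu$, has the same moments as $\nu$ up to order $2n-1$. By the Bernstein--Szeg\H{o} formula \cite{DN}, its density on $(-2,2)$ is $\mathsf w/(\tilde p_{n+1}^2-x\tilde p_{n+1}\tilde p_n+\tilde p_n^2)$. Here $\tilde p_n=\sqrt{\mathsf a_n}p_n$ and $\tilde p_{n+1}=\sqrt{\mathsf a_n}(xp_n-p_{n-1})$, so this density is $\mathsf w/(\mathsf a_nY)$. By the Cauchy--Schwarz inequality, for $\deg q<n$,
\[
\Bigl(\int_{-2}^2|q|\sqrt{\mathsf w\nu'}\,\dd x\Bigr)^2\le\int_{-2}^2\frac{|q|^2\mathsf w}{\mathsf a_nY}\dd x\cdot\mathsf a_n\int_{-2}^2Y\nu'\dd x\le\|q\|^2\,\mathsf a_n\int_{-2}^2Y\nu'\dd x .
\]
Insert \eqref{approx} and let $\eta\to0$ to get
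\[
\liminf\mathsf a_n\int_{-2}^2Y\nu'\dd x\ge\Bigl(\int F\sqrt{\mathsf w\mu'}\,\dd x\Bigr)^2\Big/\int F^2\dd\mu .
\]
Let $F$ tend in $L^2(\mu)$ to the function that equals $\sqrt{\mathsf w/\mu'}$ a.e.\ on $(-2,2)$, and vanishes off $(-2,2)$ and on a null set carrying $\mu^s$. The right-hand side then tends to $\int\mathsf w\,\dd x=1$.

Off $[-2,2]$ we have $Y\ge-(|x|/2-1)(p_n^2+p_{n-1}^2)$, and the integral of this bound is $o(1)$ by Lemma~\ref{lem:zeros}. Therefore
\begin{equation}\label{key}
1\ge\mathsf a_n(2-\mathsf a_n)=\mathsf a_n\int Y\dd\nu\ge1+\mathsf a_n\int_{[-2,2]}Y\dd\nu^s+o(1).
\end{equation}
Since $Y\ge(1-x^2/4)p_n^2\ge0$ on $[-2,2]$, we get $\mathsf a_n\to1$. By shifts, $\mathsf a_{n+k}\to1$.

Let $(\mathsf b_k^*)_{k\in\mathbb Z}$ be a limit point of $(\mathsf b_{n+k})_k$. By Lemma~\ref{lem:zeros}, the two-sided Jacobi matrix with entries $1$ and $\mathsf b_k^*$ has norm at most $2$. Testing it on $(y_k)$ and $((-1)^ky_k)$ gives $|\sum\mathsf b_k^*y_k^2|\le\sum(y_{k+1}-y_k)^2$ for finitely supported real $y$. Take $y$ equal to $1$ near $j$, with the right-hand side arbitrarily small, and compare it with the sequence obtained by adding $t>0$ to $y_j$. This yields $|\mathsf b_j^*|(2t+t^2)\le2t^2$, so $\mathsf b_j^*=0$.

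Formula \eqref{toep} follows for polynomials $f$, and then by density. In particular, $p_n^2\nu\to\omega_{I_*}$, which has no atoms. Combined with \eqref{key}, this gives $\int p_n^2\dd\nu^s\to0$.
\end{proof}

The recurrence relation, written in matrix form, shows that
\[
\sum_{k=1}^n|p_{n-k}(z)/p_n(z)|^2\le\mathsf a_n^2\dist(z,\{p_n=0\})^{-2}.
\]
If $|I_*|>0$, any limit point of $(p_{n-k}/p_n)_{k\ge0}$ is thus a square summable solution of the limiting recurrence. So $p_{n-k}/p_n\to\phi_*^k$ locally uniformly off $I_*$. If $I_*$ is a point, the above sum tends to zero. In both cases,
\begin{equation}\label{ratio}
\frac{P_{n+1}(z)}{P_n(z)}\to\varphi_{I_*}(z):=\exp\int\log(z-x)\dd\omega_{I_*}(x),\qquad z\notin I_* .
\end{equation}

\subsection{Complex perturbations}\label{ss:rel}

Let $\psi_N\to\psi$ in the space of continuous complex functions on $\Delta$. Define $D$ in the unit disk by $D\circ\phi_*=\exp\K_{I_*}\psi$, with $D=1$ if $I_*$ is a point. By Zygmund's theorem on conjugate functions, $D^{\pm1}\in H^p$ for all $p<\infty$. On $\T$,
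\begin{equation}\label{WH}
e^{\psi(x_*(\zeta))}=e^{\psi_0}D(\zeta)D(1/\zeta),\qquad \psi_0:=\int\psi\,\dd\omega_{I_*}.
\end{equation}
Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto the polynomials of degree less than $n$.

\begin{Proposition}\label{prop:rel}
For large $N$,
\begin{equation}\label{stab}
\|q\|\lesssim\|\Pi(e^{\psi_N}q)\|,\qquad\deg q<n .
\end{equation}
Hence there is a unique monic polynomial $P[\psi_N]$ of degree $n$ with $\Pi(e^{\psi_N}P[\psi_N])=0$. Locally uniformly in $\overline\C\setminus I_*$,
\[
\frac{P[\psi_N]}{P_n}\to e^{-\K_{I_*}\psi}.
\]
Moreover, $\|P[\psi_N]\|/\|P_n\|\to\|1/D\|_{H^2}$ and $\|P_n\|^{-2}\int P[\psi_N]^2e^{\psi_N}\dd\nu\to e^{\psi_0}$.
\end{Proposition}

\begin{proof}
Let $q=\sum_{k=0}^ny_kp_{n-k}$ have unit norm and satisfy $\|\Pi(e^{\psi_N}q)\|\to0$. We claim that, along a subsequence, $(y_k)$ converges in $\ell^2$ to the Taylor coefficients of a non-zero multiple of $1/D$. If $I_*=\{x_0\}$, this holds because $\|(e^{\psi_N}-e^{\psi(x_0)})q\|\to0$ by Lemma~\ref{lem:zeros}.

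Let $|I_*|>0$. Given $\eta>0$, choose a polynomial $t$, of degree $k_0$ say, with $|te^\psi-1|\le\eta$ on $\Delta$. If $\|q_1\|=1$ and $\deg q_1<n-k_0$, then
\[
\Bigl|\int qq_1\dd\nu\Bigr|\le\eta+\Bigl|\int e^{\psi_N}q\,tq_1\dd\nu\Bigr|+o(1)=\eta+o(1).
\]
Thus $\sum_{k>k_0}|y_k|^2\le\eta^2+o(1)$. So a subsequence of $\sum y_k\zeta^k$ converges in $H^2$ to some $Y$ of unit norm. By \eqref{toep}, the Fourier coefficients of $e^{\psi\circ x_*}Y$ with positive index vanish. By \eqref{WH}, $YD$ then lies both in $H^1$ and in $\overline{H^1}$. It is therefore constant, which proves the claim.

Since $y_0$ has a non-zero limit, \eqref{stab} follows by contradiction. Now take $q=P[\psi_N]/\|P[\psi_N]\|$, for which $y_0=\|P_n\|/\|P[\psi_N]\|$. The claim gives the limit of $y_0$. The limit of $P[\psi_N]/P_n=y_0^{-1}\sum y_kp_{n-k}/p_n$ follows from the discussion before \eqref{ratio}. Finally, by orthogonality the last quantity in the statement equals $y_0^{-1}\int qp_ne^{\psi_N}\dd\nu$, which tends to $\int_\T e^{\psi\circ x_*}D^{-1}\dd m=e^{\psi_0}$.
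\end{proof}

\subsection{Strong asymptotics}

We identify functions in $\overline\C\setminus I$ with functions in the unit disk by means of $\phi$. Given an outer function $G\in H^2$, put
\[
\M[Y]:=(gY/G)_++(gY/G)_-\ \text{ on }I,\qquad \M[Y]:=0\ \text{ off }I,\qquad Y\in H^2.
\]
Since $|g|^2=g_+g_-$ on $I$, every polynomial $q$ of degree at most $n$ satisfies
\begin{equation}\label{pair}
\int_Iq\,\M[Y]\,\frac{G_+G_-}{|g|^2}\dd\omega_I=2\int_\T\Bigl(\frac{qG}g\Bigr)(\zeta)\,Y(1/\zeta)\,\dd m(\zeta).
\end{equation}
Let $v:=\pi|w|\mu'$ and $J(I):=|I|\int\log\mu'\dd\omega_I$, with $J=0$ on points. In this subsection $G$ is the outer function with $|G_\pm|^2=v$ and $G(0)>0$.

\begin{Proposition}\label{prop:strong}
If $J(I)\to J(I_*)>-\infty$, then locally uniformly in $\overline\C\setminus I_*$
\begin{equation}\label{strong}
P[\psi_N]/g\to\exp\bigl(-\K_{I_*}(\psi+\log v_*)\bigr).
\end{equation}
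If in addition $|I_*|>0$, then $\|P_n\|^2\to2G_*(0)^2$ and
\begin{equation}\label{L2}
\int_I\bigl|P[\psi_N]-\M[Y_N]\bigr|^2\nu'\dd x\to0\qquad\text{whenever }Y_N\to X:=G_*(0)/D\text{ in }H^2 .
\end{equation}
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:rel}, it suffices to prove \eqref{strong} for $P_n$.

\emph{Case $|I_*|>0$.} Translations and dilations are continuous in $L^1(\R)$, so $|G|^2\to|G_*|^2$ in $L^1(\T)$. By hypothesis, $G(0)\to G_*(0)$. Any weak limit point $G'$ of $G$ satisfies $|G'|\le|G_*|$ on $\T$ and $G'(0)=G_*(0)$. As $G_*$ is outer, $G'=G_*$. The norms converge too, so $G\to G_*$ in $H^2$.

The functions $X_N:=P_nG/g$ are bounded in $H^2$ by \eqref{norm}. Let $T_k$, $k\ge0$, be given by Lemma~\ref{lem:model} with $\tau=0$ and $f=\zeta^k$. Then $\int P_nT_k\dd\nu=\delta_{k0}\|P_n\|^2$. For any $0\le\eta\le1$, constant or not,
\[
\int\eta|P_ng|\dd\nu\lesssim\Bigl(\int\eta^2p_n^2\dd\nu\Bigr)^{1/2}.
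\]
By Proposition~\ref{prop:rakh}, this tends to zero when $\eta$ is $\varepsilon$, the indicator of $\Delta\setminus I$, or the indicator of a null set carrying $\mu^s$. So we may discard $\nu^s$ and replace $T_k$ by $\M[\zeta^kG]$. Then \eqref{pair} gives
\[
2\langle X_N,\zeta^kG_*\rangle_{H^2}=\delta_{k0}\|P_n\|^2+o(1).
\]
The functions $\zeta^kG_*$, $k\ge1$, span $\zeta H^2$ by Beurling's theorem, and $X_N(0)=G(0)$. Hence $X_N$ tends weakly to the constant $G_*(0)$. This is \eqref{strong} for $P_n$. Taking $k=0$ gives $\|P_n\|^2\to2G_*(0)^2$.

By Proposition~\ref{prop:rel}, $P[\psi_N]G/g\to X$ weakly and $\|P[\psi_N]\|^2\to2\|X\|_{H^2}^2$. Also,
\[
\int_I|\M[Y_N]|^2\nu'\dd x=2\|Y_N\|_{H^2}^2+2\re\int_I\frac{g_+}{g_-}\frac{G_-}{G_+}Y_{N+}\overline{Y_{N-}}\,\dd\omega_I .
\]
Rescale $I$ to $[-1,1]$. Then $g_+/g_-=e^{2\pi\ic\omega([x,1])}$ tends to $0$ weak$^*$, by Lemma~\ref{lem:eq}(a) and an integration by parts. The remaining factor converges in $L^1(\omega_{[-1,1]})$. So the last integral is $o(1)$. Expanding the square in \eqref{L2} and using \eqref{pair}, we bound its upper limit by $(2-4+2)\|X\|_{H^2}^2=0$.

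\emph{Case $|I_*|=0$.} We must show that $P_n/g\to1$, and we may assume that $n\ge1$. Put
\[
M:=1+\log^+\frac1{|I|}+\int\log^-v\,\dd\omega_I .
\]
Since $J(I)\to0$ and $\log^+\mu'\in L^3$, we have $|I|M\to0$. If $\deg q\le n$ and $\|q\|\lesssim1$, the inequality $2\log^+|q/g|\le|q/g|^2v+\log^-v$ gives
\begin{equation}\label{logplus}
\int_\T\log^+|q/g|\,\dd m\lesssim M .
\end{equation}
By subharmonicity, $|q/g|\le e^{CM}$ at points of $\Delta\setminus I$ with $\varrho\ge1$. By Lemma~\ref{lem:eq}(c), $|q|^2\dd\nu\le e^{2CM-n\varrho/C}\dd\mu$ there. So the set where $\varrho\ge1+C'M/n$ has $|q|^2\nu$-measure $\mathcal O(e^{-M})=\mathcal O(|I|)$, if $C'$ is large.

Let $x_j$ be the zeros of $P_n$ outside $I$, and put $\zeta_j:=\phi(x_j)\in(-1,1)$. The last estimate and \eqref{xj} show that
\begin{equation}\label{outl}
1/|\zeta_j|\le C''(1+M/n).
\end{equation}
The function $H:=P_n/g$ satisfies $H(0)=1$. It is a finite Blaschke product times an outer function, because $P_n\phi^n$ is a polynomial in $\zeta$ and $g\phi^n$ is bounded above and below. By \eqref{norm}, \eqref{logplus}, and Jensen's formula,
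\[
\int_\T\bigl|\log|H|\bigr|\dd m+\sum_j\log\frac1{|\zeta_j|}\lesssim M .
\]
We deduce that $\sum_j(1/|\zeta_j|-|\zeta_j|)\lesssim M$. Indeed, the terms with $1/|\zeta_j|\le2C''$ are comparable to $\log(1/|\zeta_j|)$. Each of the at most $n$ remaining terms is bounded by $2C''M/n$, by \eqref{outl}.

For $z$ in a closed set away from $I_*$, the point $\zeta=\phi(z)$ satisfies $|\zeta|\lesssim|I|$. Hence $|\zeta/\zeta_j|\lesssim|I|M\to0$, and
\[
\log H(\zeta)=\int_\T\frac{2\zeta}{t-\zeta}\log|H(t)|\,\dd m(t)+\sum_j\log\frac{1-\zeta/\zeta_j}{1-\zeta\zeta_j}=\mathcal O(|I|M)\to0.\qedhere
\]
\end{proof}

\subsection{Analytic weights}

\begin{Proposition}\label{prop:rate}
Let $\mu$ be Lebesgue measure on $\Delta$, and let $\psi$ range over a bounded family of functions holomorphic in a fixed neighborhood of $\Delta$. Put $F:=\exp(-\K_I(\psi+\log v))$. Uniformly over $\psi$ and over all pairs with $N$ large,
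\begin{equation}\label{rate}
P[\psi]=gF\bigl(1+\mathcal O(N^{-1/3})\bigr),\qquad\dist(z,I)\ge\delta .
\end{equation}
If $n\ge1$, then also
\begin{equation}\label{edge}
P[\psi]=gF\bigl(1+\mathcal O\bigl(n^{-1/6}+(n^{2/3}\varrho)^{-1/4}\bigr)\bigr)\qquad\text{on }\R\setminus I .
\end{equation}
\end{Proposition}

\begin{proof}
By compactness, \eqref{stab} holds uniformly. The case $n=0$ is trivial. For $n\ge1$, rescale so that $I=[-1,1]$ and $\mu$ is again Lebesgue measure. We now use \eqref{pair} with
\[
G:=1/F=(1-\zeta^2)^{1/2}D_1,\qquad D_1:=\exp\K_I\psi .
\]
The functions $D_1^{\pm1}$ are holomorphic and uniformly bounded in a disk $|\zeta|<R$, with $R>1$ fixed. After adding a bounded constant to $\psi$, we have $e^\psi\dd x=G_+G_-\dd\omega_I$ on $I$.

For $f$ bounded and holomorphic in such a disk, let $T_f$ be given by Lemma~\ref{lem:model} for $\tau=1$ and the function $f/D_1$. On the real line, $|1-\phi^2|\asymp\min\{1,\sqrt\varrho\}$. Thus Lemmas~\ref{lem:model} and~\ref{lem:eq}(c) give
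\begin{gather*}
\|T_f-\M[f]\|^2\lesssim\int_0^1\frac{\varrho^{-1/2}\dd\varrho}{(1+n^{2/3}\varrho)^2}+\int_0^\infty(1+\varrho^{-1/2})e^{-n\min\{\varrho,\varrho^{3/2}\}/C}\dd\varrho\lesssim n^{-1/3},\\
\int|\M[1]|\,|T_f-\M[f]|\,\dd\nu\lesssim\int_0^1\frac{\varrho^{-1/2}\dd\varrho}{1+n^{2/3}\varrho}\lesssim n^{-1/3}.
\end{gather*}
Write $P=P[\psi]$. By \eqref{pair}, $\Pi(e^\psi\M[1])=0$. Since $\deg(P-T_1)<n$, \eqref{stab} yields
\[
\|P-T_1\|\lesssim\|\Pi(e^\psi(\M[1]-T_1))\|\lesssim n^{-1/6}.
\]
Hence $(P-T_1)G/g$ has $H^2$ norm $\mathcal O(n^{-1/6})$, and its value at $\zeta$ is $\mathcal O(n^{-1/6}(1-|\zeta|^2)^{-1/2})$. Together with Lemma~\ref{lem:model}, this proves \eqref{edge}.

Let $\zeta_0=\phi(z)$, with $z$ as in \eqref{rate}. Then $|\zeta_0|$ is separated from $1$. Take $f(\zeta):=\zeta/(1-\zeta_0\zeta)$, decreasing $R$ if necessary. Since $\deg T_f<n$, orthogonality and \eqref{pair} give
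\[
\frac{PG}g(\zeta_0)-1=\frac{\zeta_0}2\int P\,(\M[f]-T_f)e^\psi\dd\nu .
\]
Split $P=\M[1]+(P-\M[1])$, where $\|P-\M[1]\|\lesssim n^{-1/6}$. The estimates above show that the integral is $\mathcal O(n^{-1/3})$. In the original variable, $|\zeta_0|\lesssim|I|\lesssim(n/N)^{1/3}$ by Lemma~\ref{lem:eq}(b), and \eqref{rate} follows.
\end{proof}

\section{Fixed point problem}

Choose open disks $U_i\supset\Delta_i$ with disjoint closures. Let $\mathfrak B$ be the Banach space of vectors $s=(s_i)$, where $s_i$ is continuous on $\overline\C\setminus U_i$, holomorphic in its interior, and zero at infinity. We use the supremum norm. Define $(\mathcal L_cs)_i:=\K_{\Delta_{c,i}}\sum_{j\ne i}s_j$.

\begin{Lemma}\label{lem:lin}
The operators $\mathrm{Id}+\mathcal L_c$, $c\in\Sigma$, are invertible, and their inverses are uniformly bounded.
\end{Lemma}

\begin{proof}
Restriction of $s_j$ to $\Delta_i$, $i\ne j$, is a compact operator. So $\mathcal L_c$ is compact, and by Lemma~\ref{lem:cont} it is norm continuous in $c$. It remains to prove injectivity. Let $s=-\mathcal L_cs$. If $c_i=0$, then $s_i=0$. Otherwise $s_i$ is bounded off $\Delta_{c,i}$, and $s_{i+}+s_{i-}+\sum_{j\ne i}s_j$ equals a constant $k_i$ on $\Delta_{c,i}$. The function equal to $\sum_js_j$ on sheet $0$ and to $k_i-s_i$ on sheet $i$ is then holomorphic on $\mathfrak S_c$. Hence it is constant, and $s=0$.
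\end{proof}

In what follows $N=|\n|$. Section~\ref{sec:var} is applied with $\Delta=\Delta_i$, $\Delta'=\bigcup_{j\ne i}\Delta_j$, and $\mu=\mu_i^+$.

\begin{Lemma}\label{lem:fix}
Fix a ray sequence with limit $c$. For each of its indices, let $\lambda_j$ be positive measures on $\Delta_j$ of mass $n_j$. Assume that $\lambda_j/N\to\omega_{c,j}$ and that $\supp\lambda_j$ eventually lies in every neighborhood of $\Delta_{c,j}$. Put $g_j:=\exp\int\log(\cdot-x)\dd\lambda_j(x)$. Let $Q_i$ be the monic orthogonal polynomial of degree $n_i$ for $\prod_{j\ne i}|g_j|\,\dd\mu_i^+$. Suppose that $Q_i/g_i\to e^{-f_i}$ locally uniformly in $\overline\C\setminus\Delta_{c,i}$, where $f_i(\infty)=0$.

Then, for large $N$, the index $\n$ is normal and $P_\n=\prod_iP_{\n,i}$ with monic factors of degree $n_i$. Moreover, $P_{\n,i}/g_i\to e^{-s_i^*}$ locally uniformly in $\overline\C\setminus\Delta_{c,i}$, where
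\[
s_i^*=f_i+\K_{\Delta_{c,i}}\Bigl(\ic\theta_i-\sum_{j\ne i}s_j^*\Bigr).
\]
\end{Lemma}

\begin{proof}
For $s\in\mathfrak B$, let $P_i[s]$ be the monic orthogonal polynomial of degree $n_i$ for $\prod_{j\ne i}(g_je^{-s_j})\dd\mu_i$. Apply Proposition~\ref{prop:rel} to the pair $(n_i,\sum_{j\ne i}\lambda_j)$ with $\psi=\ic\theta_i-\sum_{j\ne i}s_j$. For $s$ in a bounded set, these $\psi$ form a precompact family. So, for large $N$, $P_i[s]$ is uniquely defined, and $\mathcal T(s)_i:=-\log(P_i[s]/g_i)$ satisfies
\[
\mathcal T(s)=t-\mathcal L_cs+\mathcal E(s),\qquad t_i:=f_i+\K_{\Delta_{c,i}}(\ic\theta_i),
\]
where $\mathcal E\to0$ uniformly on bounded subsets of $\mathfrak B$. The map $\mathcal E$ is holomorphic, so its derivative also tends to zero on bounded sets. Hence $s\mapsto(\mathrm{Id}+\mathcal L_c)^{-1}(t+\mathcal E(s))$ is eventually a contraction of the closed unit ball centered at $s^*$. Thus $\mathcal T$ has exactly one fixed point $s$ in this ball, and $s\to s^*$. The product $P:=\prod_iP_i[s]$ is monic of degree $N$ and satisfies \eqref{typeII}.

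Suppose that some $Q\not\equiv0$ of degree less than $N$ satisfies \eqref{typeII}. For small $\eta\ne0$, the polynomial $P+\eta Q$ splits into monic factors close to the $P_i[s]$. These factors give a second fixed point in the ball, which is impossible. So $\n$ is normal and $P=P_\n$. One more application of Proposition~\ref{prop:rel} gives convergence in all of $\overline\C\setminus\Delta_{c,i}$.
\end{proof}

We pass from rays to uniform statements by the following observation. Suppose that a quantity $\Psi_\n$ converges along every ray sequence. Merging sequences shows that the limit $\Psi_c$ depends only on $c$. If $c^{(k)}\to c$, we can choose a ray sequence $\n^{(k)}$ with limit $c$ such that $\Psi_{\n^{(k)}}-\Psi_{c^{(k)}}\to0$. Therefore
\begin{equation}\label{rays}
\Psi_c\text{ is continuous on }\Sigma,\qquad\text{and}\qquad\Psi_\n-\Psi_{c(\n)}\to0\quad\text{as }|\n|\to\infty ,
\end{equation}
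the second claim following from compactness of $\Sigma$. By Lemma~\ref{lem:cont}, the same argument applies to functions that converge locally uniformly off $\Delta_{c,i}$.

\section{Proofs of Theorems~\ref{thm:1}, \ref{thm:2}, \ref{thm:3}, and~\ref{thm:4}}

\subsection{Proof of Theorem~\ref{thm:1}}\label{ss:p1}

Fix a ray sequence. First let $\lambda_j$ be the zero counting measure on $\Delta_j$ of the type~II polynomial of the positive system $(\mu_1^+,\dots,\mu_d^+)$. In this case $Q_i=g_i$. By Lemma~\ref{lem:zeros}, every limit point of $(\lambda_j/N)_j$ satisfies \eqref{vec}. Hence $\lambda_j/N\to\omega_{c,j}$, and the zeros tend to $\Delta_{c,j}$. Lemma~\ref{lem:fix} with $f_i=0$ now gives normality, the factorization, and the location of the zeros.

Assume (U) and take $\lambda_j:=N\omega_{\n,j}$. For the pair $(n_i,\sum_{j\ne i}\lambda_j)$ we have $I=\Delta_{\n,i}$, $g=g_{\n,i}$, and $\ell=N\ell_{\n,i}$. By Lemma~\ref{lem:U} and Proposition~\ref{prop:strong}, Lemma~\ref{lem:fix} applies with $f_i=\K_{\Delta_{c,i}}\log|v_{c,i}|$. Comparing with \eqref{szego}, we get
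\begin{equation}\label{raylim}
P_{\n,i}/g_{\n,i}\to1/S_{c,i}\qquad\text{locally uniformly in }\overline\C\setminus\Delta_{c,i}.
\end{equation}
Now \eqref{rays} gives \eqref{main}.

Let $c_i>0$. We have $P_{\n,i}=P[\psi_N]$ with $\psi_N=\ic\theta_i+\sum_{j\ne i}\log(P_{\n,j}/g_{\n,j})$, and
\[
h_{\n,i}=\int P_{\n,i}^2\prod_{j\ne i}P_{\n,j}\,\dd\mu_i=(-1)^{n_{i+1}+\dots+n_d}e^{-N\ell_{\n,i}}\int P[\psi_N]^2e^{\psi_N}\dd\nu .
\]
So \eqref{mainh} follows from Propositions~\ref{prop:rel} and~\ref{prop:strong} and the continuity of $\gamma_{c,i}$. Finally, $\mathcal P_{\n,i}=gY_N/G$, where
\[
Y_N:=G(0)\exp\Bigl(-\K_I\Bigl(\ic\theta_i-\sum_{j\ne i}s_{\n,j}\Bigr)\Bigr).
\]
These functions converge to $X$ in measure on $\T$, and they are bounded in $H^4$ by Zygmund's theorem. Hence they converge in $H^2$, and \eqref{L2} gives \eqref{mainL2}.\qed

\subsection{Proof of Theorem~\ref{thm:2}}

Sufficiency is \eqref{raylim}. Conversely, suppose that the limits exist and call them $F_{c,j}$. They have no zeros by Hurwitz's theorem, and they are continuous in $c$ by \eqref{rays}. Fix $i<d$. We prove the continuity of $J_i^+([\alpha_i,b])$; the proof for $J_i^-$ is symmetric. We use only indices supported on $\{i,i+1\}$ and the directions $c=t\vec e_i+(1-t)\vec e_{i+1}$. For them $\Delta_{c,i}=[\alpha_i,b(t)]$. It is known that $b(t)$ is a homeomorphism of some interval $[0,t^*]$, $t^*<1$, onto $\Delta_i$; see \cite[Propositions~4.1 and~4.2]{ADY21} and \cite[Section~1.3]{Y25}.

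We need a Lipschitz estimate. Fix $t\in(0,1)$, and let $c'$ correspond to a nearby $t'$. For $j\in\{i,i+1\}$ put $\lambda_j:=\omega_{c,j}/c_j$, $\lambda_j':=\omega_{c',j}/c_j'$, and $\eta_j:=c_j(\lambda_j-\lambda_j')$. By \eqref{vec}, $\sum_j\int(W_{c,j}-W_{c',j})\dd\eta_j\le0$. Let $\langle\cdot,\cdot\rangle_e$ be the mutual energy for the kernel $\log(L/|x-y|)$, with $L$ so large that it is positive definite on a large disk. The inequality reads
\[
\sum_j\|\eta_j\|_e^2+\Bigl\|\sum_j\eta_j\Bigr\|_e^2\le\sum_{j,k}(1+\delta_{jk})(c_k'-c_k)\langle\lambda_k',\eta_j\rangle_e .
\]
The energies of the $\lambda_k'$ are bounded by Lemma~\ref{lem:eq}, so $\|\eta_j\|_e\lesssim|t-t'|$. Pairing $\eta_j$ with uniform measures on small circles gives
\begin{equation}\label{lip}
V^{\lambda_j}-V^{\lambda_j'}=\mathcal O(|t-t'|)\qquad\text{locally uniformly in }\overline\C\setminus\Delta_j .
\end{equation}

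By Fubini's theorem, $J_i(I)$ is finite for $I=[\alpha_i,b]$ and almost every $b\in(\alpha_i,\beta_i)$. Fix such a $b=b(t)$. By Dirichlet's approximation theorem, there is a ray sequence with $Nt-n_i\to0$. The pairs $(n_i,\sigma)$ with $\sigma:=(n_i/t)\omega_{c,i+1}$ all have the same support $I$, so Proposition~\ref{prop:strong} applies to them. By \eqref{lip}, $g_{\n,i}/g\to1$ off $\Delta_i$ and $|g_{\n,i+1}|e^{V^\sigma}\to1$ on $\Delta_i$. Therefore
\[
-\log F_{c,i}=\K_I\bigl(\log v_{c,i}+\log F_{c,i+1}\bigr).
\]
The coefficient of $1/z$ in $\K_I\psi$ is $\frac12\int(x-\frac{\alpha_i+b}2)\psi\,\dd\omega_I$. It equals $\frac14(J_i^+(I)-J_i^-(I))$ for $\psi=\log|\mu_i'|$, and it is zero for $\psi=\log|w_I|$. Comparing coefficients, we see that $J_i^+(I)-J_i^-(I)$ agrees for a.e.\ $b$ with a function continuous on $\Delta_i$. This function vanishes at $b=\alpha_i$, because $F_{c,i}=1$ for $t=0$.

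The term $J_i^-([\alpha_i,b])$ is continuous because $\mu_i$ is a Szeg\H{o} measure, and the contribution of $\log^+|\mu_i'|$ is always continuous. Hence
\[
\Lambda(b):=\int_{\alpha_i}^b\frac{\sqrt{x-\alpha_i}\,\log^-|\mu_i'(x)|}{\sqrt{b-x}}\dd x
\]
agrees a.e.\ with a continuous function $\widetilde\Lambda$, and $\widetilde\Lambda(\alpha_i)=0$.

Fix any $b\in(\alpha_i,\beta_i]$ and average this identity over $b'\in[b-\eta,b]$. The averages of the kernel $(b'-x)_+^{-1/2}$ are bounded by $2(b-x)_+^{-1/2}$, and they converge to $(b-x)_+^{-1/2}$ as $\eta\to0$. Fatou's lemma shows that $\Lambda(b)<\infty$. Dominated convergence then gives $\Lambda(b)=\widetilde\Lambda(b)$. This proves (U).\qed

\subsection{Proof of Theorem~\ref{thm:3}}

Condition (U) holds here. By Theorem~\ref{thm:1}, the vectors with components $s_i:=-\log(P_{\n,i}/g_{\n,i})$ are bounded in $\mathfrak B$. Apply \eqref{rate} with $\psi=\log\rho_i-\sum_{j\ne i}s_j$ and subtract \eqref{szego}. This gives
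\begin{equation}\label{diff}
s_i-s_{\n,i}=-\K_{\Delta_{\n,i}}\sum_{j\ne i}(s_j-s_{\n,j})+\mathcal O(N^{-1/3}),\qquad\dist(z,\Delta_{\n,i})\ge\delta .
\end{equation}
By Lemma~\ref{lem:lin}, the vector $(s_i-s_{\n,i})_i$ has norm $\mathcal O(N^{-1/3})$ in $\mathfrak B$. Substituting this into \eqref{diff} proves the upper bound.

For sharpness, let $d=2$ and $\widetilde\Delta_1:=[\alpha_1,\tilde\beta]$ with $\beta_1<\tilde\beta<\alpha_2$. Consider the Lebesgue measures on $(\Delta_1,\Delta_2)$ and on $(\widetilde\Delta_1,\Delta_2)$, marking the second system by tildes. Suppose that the error in \eqref{main} is $o(N^{-1/3})$ for both.

For the first system, the function $b(t)$ from the previous proof has a bounded derivative on $(0,t^*)$ \cite[Section~9.3]{Y25}. Given a large constant $L$, we can thus choose, for each large $N$, an index $\n$ with
\[
\Delta_{\n,1}=[\alpha_1,b],\qquad\beta_1-b=(L+o(1))N^{-2/3}.
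\]
Then $n:=n_1\asymp N$. Since $u(b)=0$ and $u$ is concave, $\kappa$ increases on $[b,\tilde\beta]$. So the two systems have the same equilibrium measures and the same main terms $\mathcal P_{\n,i}$.

Write $p:=P_{\n,1}$, $\tilde p:=\widetilde P_{\n,1}$, $W:=e^\ell|P_{\n,2}|$, and $\widetilde W:=e^\ell|\widetilde P_{\n,2}|$. On $\widetilde\Delta_1$ we have $W/\widetilde W=1+o(N^{-1/3})$ and $\widetilde W\asymp|g|^{-2}e^{-\kappa}$. Let $q$ be the monic orthogonal polynomial of degree $n-1$ for $\widetilde W\dd x$ on $\widetilde\Delta_1$. By orthogonality,
\begin{equation}\label{cmp}
\int_{\beta_1}^{\tilde\beta}pq\widetilde W\dd x=\int_{\widetilde\Delta_1}(p-\tilde p)q\widetilde W\dd x+\int_{\Delta_1}pq(W-\widetilde W)\dd x .
\end{equation}
The norms of $p$ and $q$ for their respective weights are bounded, by the extremal property, \eqref{norm}, and Proposition~\ref{prop:rakh}. The coefficient of $x^{n-1}$ in $p-\tilde p$ is $o(N^{-1/3})$, because $p/\tilde p=1+o(N^{-1/3})$ near infinity. So the right-hand side of \eqref{cmp} is $o(N^{-1/3})$.

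On the other hand, if $L$ is large, then \eqref{edge} shows that on $[\beta_1,\tilde\beta]$ both $p/g$ and $\tilde p/g$ are positive and comparable to $(1-\phi^2)^{-1/2}$. In particular, all zeros $x_j$ of $\tilde p$ lie to the left of $\beta_1$. By interlacing, $q/\tilde p=\sum_jr_j/(x-x_j)$ with $r_j>0$ and $\sum r_j=1$. Hence $q\gtrsim\tilde p$ on $[\beta_1,\tilde\beta]$, and the integrand on the left of \eqref{cmp} is positive.

By Lemma~\ref{lem:eq}, $\kappa\lesssim N(x-b)^{3/2}$, which is bounded on $[\beta_1,\beta_1+N^{-2/3}]$. On this interval the integrand is therefore $\gtrsim(x-b)^{-1/2}\gtrsim N^{1/3}$, with constants depending on $L$. So the left-hand side of \eqref{cmp} is $\gtrsim N^{-1/3}$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:4}}

Fix a ray sequence and $k\in\{1,\dots,d\}$. Write $\K_j:=\K_{\Delta_{c,j}}$ and $\varphi:=\varphi_{\Delta_{c,k}}$, see \eqref{ratio}. Let $\lambda_j$ be the zero counting measures from the first paragraph of Section~\ref{ss:p1}.

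We apply Lemma~\ref{lem:fix} twice. For the indices $\n$ we use these measures, so that $f_j=0$. For the indices $\n+\vec e_k$ we replace $\lambda_k$ by $\lambda_k+\omega_{\Delta_{c,k}}$, which multiplies $g_k$ by $\varphi$. Then $f_k=0$ by \eqref{ratio}, and $f_j=\K_j\log|\varphi|$ for $j\ne k$ by Proposition~\ref{prop:rel}. Subtracting the two linear systems, we find that the limits $R_j:=\lim P_{\n+\vec e_k,j}/P_{\n,j}$ exist off $\Delta_{c,j}$ and satisfy
\[
R_j=\varphi^{\delta_{jk}}\exp\Bigl(-\K_j\log\prod_{l\ne j}R_l\Bigr).
\]
If $c_j>0$, this gives
\[
R_{j+}R_{j-}\prod_{l\ne j}R_l=\gamma_j:=\Bigl(\frac{|\Delta_{c,k}|}4\Bigr)^{2\delta_{jk}}\exp\int\log\prod_{l\ne j}R_l\,\dd\omega_{\Delta_{c,j}}\qquad\text{on }\Delta_{c,j}.
\]
If $c_j=0$ and $\Delta_{c,j}=\{x_j\}$, it gives $R_j(z)=(z-x_j)^{\delta_{jk}}$.

Hence the function equal to $\prod_lR_l$ on sheet $0$ and to $\gamma_j/R_j$ on sheet $j$ is rational on $\mathfrak S_c$. Its only pole is at infinity on sheet $0$, where it behaves like $z$. It vanishes at infinity on sheet $k$ if $c_k>0$, and at $x_k$ on sheet $0$ if $c_k=0$. Therefore it equals $\chi_c-B_{c,k}$. This gives the limit of $P_{\n+\vec e_k}/P_\n$ and, by \eqref{ab}, the limit $b_{\n,k}\to B_{c,k}$.

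It also shows that $\gamma_k=A_{c,k}$ when $c_k>0$. If $c_k=0$, both $A_{c,k}$ and the expression defining $\gamma_k$ are zero. Finally, $h_{\n,k}=\int P_{\n,k}^2\prod_{l\ne k}P_{\n,l}\,\dd\mu_k$, so Propositions~\ref{prop:rakh} and~\ref{prop:rel} give $h_{\n+\vec e_k,k}/h_{\n,k}\to\gamma_k$. Applying this to the indices $\n-\vec e_k$ yields $a_{\n,k}\to A_{c,k}$; along indices with $n_k=0$ both sides vanish. The theorem now follows from \eqref{rays}.\qed

\end{document}
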